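\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\two}{\mathbf 2}

\begin{document}
\title[Singular Liouville systems]{A short proof of the degree counting theorem for singular Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemann surface $(M,g)$ of unit area, consider the system
$$\Delta_g u_i+\sum_{j=1}^na_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_M h_je^{u_j}dV_g}-1\Big)=\sum_{l=1}^N4\pi\gamma_l(\delta_{p_l}-1),\qquad i=1,\dots,n,$$
where $\rho_i\ge0$ and $\gamma_l>-1$. Gu and Zhang proved an a priori estimate for $\rho$ outside a family of critical hypersurfaces, and computed the Leray--Schauder degree by reduction to the Chen--Lin formula for one equation. We give a short proof of the estimate and of the reduction, under a weaker assumption on the matrix $(a_{ij})$. The main point is that the normalized mass at every blowup point asymptotically minimizes one and the same linear function on the Pohozaev hypersurface. The proof works with weak limits of measures. It uses no entire solutions, no pointwise estimates of bubbles and no decomposition into groups of bubbles.
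\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemann surface without boundary, normalized to have area $1$, and let $I=\{1,\dots,n\}$. This article is about the singular Liouville system
\begin{equation}\label{sing}
\Delta_gu_i^*+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_j^*e^{u_j^*}}{\int_Mh_j^*e^{u_j^*}dV_g}-1\Big)=\sum_{l=1}^N4\pi\gamma_l(\delta_{p_l}-1),\qquad i\in I.
\end{equation}
Here the $h_i^*$ are positive $C^1$ functions, $\rho_i\ge0$, the points $p_1,\dots,p_N$ are distinct, and $\gamma_l>-1$.

Such systems occur in models of point vortices, gauge fields and chemotaxis; see \cite{GZ} for references. For one equation the Leray--Schauder degree was computed by Chen and Lin \cite{CL1,CL2}. Lin and Zhang \cite{LZ} treated systems without singular sources, and Gu and Zhang \cite{GZ} treated \eqref{sing}. The difficulty special to systems is that the possible masses of a blowup point fill a hypersurface, so one must show that different blowup points make the same choice. In \cite{LZ,GZ} this is done with pointwise estimates of bubbling solutions, which were later sharpened in \cite{HZ,GZ2,AFHZ}. Our purpose is to prove the theorem of Gu and Zhang without such estimates.

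Write $A=(a_{ij})$ and $A^{-1}=(a^{ij})$. The assumptions of \cite{LZ,GZ} are
\begin{align*}
(H1):&\quad A\text{ is symmetric, irreducible and invertible, and all }a_{ij}\ge0;\\
(H2):&\quad a^{ij}\ge0\text{ for }i\ne j,\qquad a^{ii}\le0\ \text{ and }\ \textstyle\sum_ja^{ij}\ge0\ \text{ for all }i.
\end{align*}
In place of $(H2)$ we only need
$$(H2'):\quad a^{ij}\ge0\text{ for }i\neq j,\qquad \textstyle\sum_{i,j}a^{ij}>0.$$
This follows from $(H2)$, since the row sums of an invertible matrix cannot all vanish. For $n=2$, given $(H1)$, condition $(H2)$ means $\max(a_{11},a_{22})\le a_{12}$ and $(H2')$ means $a_{11}+a_{22}<2a_{12}$.

Let $G$ be the Green's function, with $-\Delta_gG(\cdot,y)=\delta_y-1$ and $\int_MG(\cdot,y)dV_g=0$. The substitution
$$u_i=u_i^*+4\pi\sum_l\gamma_lG(\cdot,p_l),\qquad h_i=h_i^*\exp\Big(-4\pi\sum_l\gamma_lG(\cdot,p_l)\Big)$$
turns \eqref{sing} into
\begin{equation}\label{main}
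\Delta_gu_i+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}-1\Big)=0,\qquad i\in I.
\end{equation}
We take each $u_i$ in $\mathring H^1(M)$, the space of $H^1$ functions with mean zero. Let $0=n_0<n_1<n_2<\cdots$ be the numbers of the form
\begin{equation}\label{nm}
L+\sum_{l\in E}(1+\gamma_l),\qquad L\in\{0,1,2,\dots\},\quad E\subset\{1,\dots,N\},
\end{equation}
and for $m\ge0$ put
$$\cO_m(A)=\Big\{\rho\in[0,\infty)^n:\ 8\pi n_m\sum_i\rho_i<\sum_{i,j}a_{ij}\rho_i\rho_j<8\pi n_{m+1}\sum_i\rho_i\Big\}.$$
The first result is the a priori estimate. We allow the matrix to vary, because this shortens the computation of the degree.

\begin{thm}\label{apriori}
Let $K$ be a compact set of pairs $(A,\rho)$ such that $A$ satisfies $(H1)$ and $(H2')$ and $\rho\in\cO_m(A)$. There is a constant $C$ such that every solution $u\in\mathring H^1(M)^n$ of \eqref{main} with $(A,\rho)\in K$ satisfies $\|u\|_{L^\infty}+\|u\|_{H^1}\le C$.
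\end{thm}

The solutions of \eqref{main} are the fixed points of the map $T=(T^1,\dots,T^n)$ on $\mathring H^1(M)^n$ given by
$$T^i(u)=(-\Delta_g)^{-1}\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}-1\Big).$$
Since $\gamma_l>-1$, the Moser--Trudinger inequality shows that $T$ is continuous, and bounded on bounded sets, with values in $W^{2,q}$ for some $q>1$. So $T$ is compact and solutions are continuous. By Theorem \ref{apriori}, for $\rho\in\cO_m(A)$ the Leray--Schauder degree $d_\rho$ of $\mathrm{Id}-T$ on a large ball is well defined. Define $b_0=1,b_1,b_2,\dots$ by the expansion
$$(1-x)^{\chi(M)-N}\prod_{l=1}^N(1-x^{1+\gamma_l})=\sum_{j\ge0}b_jx^{n_j},$$
where $\chi(M)$ is the Euler characteristic.

\begin{thm}\label{degree}
If $A$ satisfies $(H1)$ and $(H2')$ and $\rho\in\cO_m(A)$, then
$$d_\rho=\sum_{j=0}^mb_j.$$
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{GZ}. As observed there, if the $\gamma_l$ are positive integers and $\chi(M)\le0$, then all $b_j\ge0$, so \eqref{main} has a solution for every $\rho$ in every $\cO_m(A)$. We do not discuss the Dirichlet variant \cite[Theorem 1.3]{GZ}.

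The proof of Theorem \ref{apriori} is self-contained. For Theorem \ref{degree} we quote the same result on the single equation as \cite{GZ} does.

\begin{thmA}[Chen--Lin \cite{CL2}]
Let $h^*\in C^1(M)$ be positive, let $\gamma_l>-1$, and put $h=h^*\exp(-4\pi\sum_l\gamma_lG(\cdot,p_l))$. If $8\pi n_m<\Lambda<8\pi n_{m+1}$, then the Leray--Schauder degree of
$$\Delta_gu+\Lambda\Big(\frac{he^u}{\int_Mhe^udV_g}-1\Big)=0,\qquad u\in\mathring H^1(M),$$
equals $\sum_{j=0}^mb_j$.
\end{thmA}

Here is the idea. Along a blowup sequence, write the densities in \eqref{main} as $h_ie^{u_i^k-\lambda_i^k}$, with normalizing constants $\lambda^k\in\R^n$. The mass at a blowup point $p$, suitably normalized, is a point $\tau_p$ of the hypersurface $\cH$ given by the Pohozaev identity. We show that
\begin{equation}\label{idea}
(\tau'-\tau_p)\cdot\lambda^k\to+\infty\qquad\text{for every }\tau'\in\cH\setminus\{\tau_p\}.
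\end{equation}
The vector $\lambda^k$ does not depend on $p$, so neither does $\tau_p$, and this forces $\rho$ to be critical. The reason for \eqref{idea} is that $\cH$ is strictly convex, and that rescaling at $p$ changes $\lambda^k$, to leading order, by a large multiple of the normal to $\cH$ at $\tau_p$.

This one statement replaces the pointwise estimates, the case analysis for partial blowup and the study of groups of bubbling disks in \cite[Section 2]{GZ}, the last of which relies on \cite{LWZ}. Non-simple blowup is handled by applying the regular case of \eqref{idea} to the rescaled sequence. Components with $\rho_i^k\to0$ and matrices with zero diagonal need no separate argument.

Several ingredients are borrowed. The idea of comparing blowup points through the size of the solution away from them is due to Lin and Zhang \cite{LZ}. The shifted form of the Pohozaev identity, the sign of principal submatrices of $A^{-1}$, and versions of Lemma \ref{alg}(a),(c) are used in \cite{LZ,GZ}. That sign property belongs to the theory of $N_0$-matrices \cite{J}, and Lemma \ref{alg}(b) is the reversed Cauchy--Schwarz inequality. Lemma \ref{atoms} combines arguments of Brezis and Merle \cite{BM} with the symmetrization method of Senba, Ohtsuka and Suzuki \cite{SS,OS}. The scale is chosen by a concentration function, as in Lions \cite{L}. Cheng, Li and Zhang \cite{CLZ} recently used a half-mass normalization, together with an analogue of Lemma \ref{alg}(c), to prove compactness of entire solutions. What we add is \eqref{idea} and its proof from weak convergence alone.

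The article is organized as follows. Section two contains the local analysis and ends with the proof of \eqref{idea}. The two theorems are proved in section three.

\section{Asymptotic behavior around a blowup point}

Inequalities between vectors are understood componentwise. We write $\two=(2,\dots,2)$ and $|\tau|_1=\sum_i|\tau_i|$. Disks are open, and $B_r\subset\R^2$ is the disk of radius $r$ about the origin.

\subsection{The Pohozaev hypersurface}
Let
$$\cH=\{\tau\in\R^n:\ \tau\ge0,\ \ \tau\ne0,\ \ \tau\cdot A\tau=4|\tau|_1\}.$$

\begin{lem}\label{alg}
Let $A$ satisfy $(H1)$ and $(H2')$, and let $\tau,\tau'\in\cH$. Then
\begin{enumerate}
\item[(a)] $A\tau>\two$;
\item[(b)] $(\tau'-\tau)\cdot(A\tau-\two)>0$ if $\tau'\ne\tau$;
\item[(c)] $\tau'\le\tau$ implies $\tau'=\tau$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof of Lemma \ref{alg}:}
Put $\langle x,y\rangle=x\cdot A^{-1}y$. We claim that
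\begin{equation}\label{cone}
\langle x,x\rangle>0\quad\Longrightarrow\quad x>0\ \text{ or }\ x<0.
\end{equation}
Suppose first that $\langle x,x\rangle>0$ and $x_i=0$ for some $i$. Let $\eta$ maximize $\langle\eta,\eta\rangle$ among Euclidean unit vectors with $\eta_i=0$, and let $\kappa>0$ be the maximum. The off-diagonal entries of $A^{-1}$ are nonnegative, so we may take $\eta\ge0$. Then $(A^{-1}\eta)_j=\kappa\eta_j$ for $j\ne i$, and $(A^{-1}\eta)_i\ge0$. Thus $A^{-1}\eta\ge\kappa\eta$, and applying $A$ gives $\eta\ge\kappa A\eta$. Hence $a_{jl}=0$ whenever $\eta_j=0<\eta_l$, contrary to irreducibility. So $\langle x,x\rangle\le0$ whenever $x$ has a zero component. If $x=x^+-x^-$ has components of both signs, then $x^+$ and $x^-$ each have a zero component and $\langle x^+,x^-\rangle\ge0$, so again $\langle x,x\rangle\le0$. This proves \eqref{cone}.

Let $x=A\tau-\two$ and $x'=A\tau'-\two$. By the equation of $\cH$ and $(H2')$,
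$$\langle x,x\rangle=\langle x',x'\rangle=\langle\two,\two\rangle=:c>0.$$
Since $\tau\cdot x=2|\tau|_1>0$, \eqref{cone} gives $x>0$, which is (a). Likewise $x'>0$. If $\tau'\ne\tau$, choose $i$ with $t=x_i'/x_i\ne1$. The vector $x'-tx$ has a zero component, so
$$0\ge\langle x'-tx,x'-tx\rangle=(1+t^2)c-2t\langle x',x\rangle.$$
Therefore $\langle x',x\rangle>c$, and $(\tau'-\tau)\cdot x=\langle x'-x,x\rangle>0$. This is (b), and (c) follows from (a) and (b). $\Box$

\begin{rem}\label{sub}
Properties (a)--(c) pass to every principal submatrix of $A$, as one sees by extending vectors by zero. In the rest of this section $A$ is any matrix with these properties, and $A^k\to A$ are symmetric matrices with nonnegative entries.
\end{rem}

\subsection{Concentration and rescaling}
We use a local form of the system which is preserved by rescaling. Let $\Omega$ be $\R^2$ or a disk about the origin, let $\gamma>-1$, and put $\mu=1+\gamma$. Consider $f^k=(f_1^k,\dots,f_n^k)$, where $f_i^k=|x|^{2\gamma}e^{w_i^k}$ and $w_i^k$ is continuous. We call $f^k$ a \emph{$\gamma$-sequence in $\Omega$ with levels $\lambda^k\in\R^n$} if for every disk $D\Subset\Omega$ the functions $f^k$ are defined on $D$ for large $k$, are bounded in $L^1(D)$, and satisfy
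\begin{equation}\label{rep}
w^k(x)=-\lambda^k+\int_D\log\frac1{|x-y|}\,A^kf^k(y)\,dy+\psi^k(x),\qquad x\in D,
\end{equation}
with $\psi^k$ bounded in $C^1_{loc}(D)$.

If \eqref{rep} holds for one disk, it holds for every smaller disk, since the omitted part of the integral can be put into $\psi^k$. In a small disk about a point $p\ne0$, taken as the new origin, a $\gamma$-sequence is a $0$-sequence \emph{with the same levels}. When $D$ has diameter at most $1$ the integral in \eqref{rep} is nonnegative, so the $L^1$ bound gives
\begin{equation}\label{lower}
\lambda_i^k\ge-C,\qquad i\in I.
\end{equation}

Along a subsequence, $f^k$ converges weakly (against $C_c(\Omega)$) to a vector $\nu$ of nonnegative measures. We call $p$ an \emph{atom} if $\nu(\{p\})\ne0$. Put
$$S^k(r)=\int_{B_r}f^k\,dx.$$
If $s_k\to0$, then $\limsup S^k(s_k)\le\nu(\{0\})$. If $s_k\to0$ slowly enough, then $S^k(s_k)\to\nu(\{0\})$.

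\begin{lem}\label{atoms}
Let $f^k\rightharpoonup\nu$ be a $\gamma$-sequence in $\Omega$ with levels $\lambda^k$, and let $p\in\Omega$.
\begin{enumerate}
\item[(a)] If $p$ is not an atom, then the functions $e^{\lambda_i^k}f_i^k$ are bounded in $L^q$ near $p$, for some $q>1$.
\item[(b)] If $p$ is an atom, then $\nu(\{p\})$ lies in $\mu\cH$ when $p=0$, and in $\cH$ when $p\ne0$.
\item[(c)] If $p$ is an atom, then $\lambda_i^k\to+\infty$ for all $i$, and $\nu$ is a locally finite sum of point masses.
\end{enumerate}
\end{lem}

\noindent{\bf Proof of Lemma \ref{atoms}:}
In the local arguments we may take $p=0$. Let $\sigma=\nu(\{0\})$, and let $D\Subset\Omega$ be a disk about $0$ of diameter at most $1$.

(a) Choose $q>1$ and $\eta>0$ with $q(\eta+2\max(-\gamma,0))<2$. Since $\sigma=0$, we can shrink $D$ so that $\int_D(A^kf^k)_i\le\eta$ for large $k$. Write $(A^kf^k)_i\,dy$ as a multiple of a probability measure $P^k$ on $D$. By \eqref{rep} and Jensen's inequality, for $x$ near $0$,
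$$\big(e^{\lambda_i^k}f_i^k(x)\big)^q\le C\int_D|x|^{2\gamma q}|x-y|^{-\eta q}\,dP^k(y).$$
The integral of $|x|^{2\gamma q}|x-y|^{-\eta q}$ over $x\in D$ is bounded uniformly in $y$, and (a) follows.

(b) Choose $\epsilon_k\to0$ with $S^k(\epsilon_k)\to\sigma$. Then the mass of $f^k$ in $B_{\sqrt{\epsilon_k}}\setminus B_{\epsilon_k}$ tends to zero. Let $X(x)=\phi(x/\epsilon_k)x$, where $\phi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. These vector fields are uniformly Lipschitz and $|X|\le C\epsilon_k$. In the identity $\sum_i\int_D\operatorname{div}(f_i^kX)=0$, insert the gradient of \eqref{rep} and use the symmetry of $A^k$. We get
\begin{multline}\label{poho}
\sum_i\int_Df_i^k\Big(\operatorname{div}X+2\gamma\frac{x\cdot X}{|x|^2}+X\cdot\nabla\psi_i^k\Big)dx\\
=\frac12\iint_{D\times D}\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,f^k(x)\cdot A^kf^k(y)\,dx\,dy.
\end{multline}
The singularity at $0$ is harmless. For fixed $k$, the function $w^k$ is $C^1$ away from $0$, the flux of $f_i^kX$ through $\partial B_r$ is $O(r^{2\mu})$, and all integrals converge absolutely because $|x|\int_D|y|^{2\gamma}|x-y|^{-1}dy$ is bounded on $D$.

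The left side of \eqref{poho} tends to $2\mu|\sigma|_1$. The kernel on the right is uniformly bounded, equals $1$ on $B_{\epsilon_k}\times B_{\epsilon_k}$, and is $O(\sqrt{\epsilon_k})$ outside $B_{\sqrt{\epsilon_k}}\times B_{\sqrt{\epsilon_k}}$. So the right side tends to $\frac12\sigma\cdot A\sigma$. Hence $\sigma\in\mu\cH$.

(c) By (b) and Lemma \ref{alg}(a), $(A\sigma)_i>2\mu$ for every $i$. Keep only the part of the integral in \eqref{rep} over $B_{\epsilon_k}$. For $x\ne0$ near $0$ this gives
$$\liminf_{k\to\infty}e^{\lambda_i^k}f_i^k(x)\ge c|x|^{2\gamma-(A\sigma)_i}\ge c|x|^{-2}$$
with $c>0$. By Fatou's lemma $e^{\lambda_i^k}\int_Df_i^k\to\infty$, so $\lambda_i^k\to+\infty$. Now (a) shows that $\nu$ vanishes near every point of $\Omega$ that is not an atom. The atoms form a locally finite set, since their masses are bounded away from zero by (b) and Lemma \ref{alg}(a). $\Box$

\medskip

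Next we compute how the levels change under rescaling.

\begin{lem}\label{scale}
Let $f^k$ be a $\gamma$-sequence in $\Omega$ with levels $\lambda^k$, let $B_\delta\Subset\Omega$, and let $0<s_k\to0$. Then $\tilde f^k(x)=s_k^2f^k(s_kx)$ is a $\gamma$-sequence in $\R^2$ with levels
\begin{equation}\label{levels}
\tilde\lambda^k=\lambda^k-\int_{s_k}^\delta\big(A^kS^k(r)-\mu\two\big)\frac{dr}r.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{scale}:}
We have $\tilde f_i^k=|x|^{2\gamma}e^{\tilde w_i^k}$ with $\tilde w_i^k(x)=w_i^k(s_kx)+2\mu\log s_k$. For $y=s_kz\in B_\delta$,
$$\log\frac{\delta}{|s_kx-y|}=\int_{s_k}^\delta 1_{\{|y|<r\}}\frac{dr}r+\log\frac{\max(|z|,1)}{|x-z|}.$$
So \eqref{rep} with $D=B_\delta$ becomes
$$\tilde w^k(x)=-\tilde\lambda^k+\int_{B_{\delta/s_k}}\log\frac{\max(|z|,1)}{|x-z|}\,A^k\tilde f^k(z)\,dz+\psi^k(s_kx)+c^k,$$
where the constants $c^k=(\mu\two-A^kS^k(\delta))\log\delta$ are bounded. Fix $R>1$. For $|z|<R$ the kernel differs from $\log\frac1{|x-z|}$ by a number in $[0,\log R]$ that does not depend on $x$. For $|z|\ge R$ it is bounded in $C^1_{loc}(B_R)$, uniformly in $z$. Since the mass of $\tilde f^k$ in $B_{\delta/s_k}$ is bounded, \eqref{rep} holds for $\tilde f^k$ and $\tilde\lambda^k$ on $B_R$. $\Box$

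\subsection{Comparison of different blowup points}

\begin{prop}\label{key}
Let $f^k\rightharpoonup\nu$ be a $\gamma$-sequence with levels $\lambda^k$, and suppose $\nu(\{0\})=\mu\tau$ with $\tau\in\cH$. Then
\begin{equation}\label{min}
(\tau'-\tau)\cdot\lambda^k\to+\infty\qquad\text{for every }\tau'\in\cH\setminus\{\tau\}.
\end{equation}
\end{prop}

\begin{rem}\label{unique}
For a given sequence $\lambda^k$, at most one $\tau\in\cH$ satisfies \eqref{min}, because exchanging $\tau$ and $\tau'$ reverses the sign.
\end{rem}

\noindent{\bf Proof of Proposition \ref{key}:}
Fix $\tau'$ and put $\sigma=\mu\tau$. Every subsequence satisfies the hypotheses, so it is enough to prove \eqref{min} along some subsequence. By Lemma \ref{atoms}(c) we can fix $\delta$ such that $B_{3\delta}\Subset\Omega$ and $\nu=\sigma\delta_0$ in $B_{3\delta}$.

If $\gamma=0$ we first choose the center. Among the disks $B$ with $|\int_{B\cap B_{2\delta}}f^k|_1\ge\frac12|\sigma|_1$, take one of least radius, and translate $f^k$ so that this disk is centered at the origin. The radii and the translations tend to zero, so in $B_{2\delta}$ we still have a $0$-sequence with the same levels and the same limit. If $\gamma\ne0$ we do not translate.

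In both cases define $r_k\to0$ by $|S^k(r_k)|_1=\frac12|\sigma|_1$. Let $\tilde f^k$ and $\tilde\lambda^k$ be given by Lemma \ref{scale} at the scale $r_k$, and pass to a subsequence with $\tilde f^k\rightharpoonup\tilde\nu$. By construction,
\begin{equation}\label{half}
|\tilde\nu(B)|_1\le\tfrac12|\sigma|_1\quad\text{for }B=B_1,\text{ and for every unit disk }B\text{ if }\gamma=0.
\end{equation}

\noindent\emph{Step one: all the mass lies at the scale $r_k$.}
Choose $R_k\to\infty$ so slowly that $\log R_k=o(\log\frac1{r_k})$ and that $s_k=R_kr_k$ satisfies $S^k(s_k)\to\tilde\nu(\R^2)$. Rescale $f^k$ at the scale $s_k\to0$ and take a weak limit. Since $r_k/s_k\to0$, the origin is an atom of this limit. Its mass $\sigma'$ lies in $\mu\cH$ by Lemmas \ref{scale} and \ref{atoms}(b), and
$$\sigma'\le\lim_{k\to\infty}S^k(s_k)\le\sigma.$$
Lemma \ref{alg}(c) gives $\sigma'=\sigma$. Therefore
\begin{equation}\label{total}
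\tilde\nu(\R^2)=\sigma.
\end{equation}
As $S^k$ is monotone and $S^k(\delta)\to\sigma$, we also get $S^k\to\sigma$ uniformly on $[s_k,\delta]$. The interval $[r_k,s_k]$ contributes only $O(\log R_k)$ to the integral defining $\tilde\lambda^k$ in \eqref{levels}. Hence
$$\lambda^k=\tilde\lambda^k+\big(\mu(A\tau-\two)+o(1)\big)\log\frac1{r_k}.$$
By Lemma \ref{alg}(b), it remains to prove
\begin{equation}\label{goal}
(\tau'-\tau)\cdot\tilde\lambda^k\ge-C.
\end{equation}

\noindent\emph{Step two: $\tilde\nu$ has no atom.}
By \eqref{lower}, $\tau'\cdot\tilde\lambda^k\ge-C$. If $\tilde\lambda_i^k$ is not bounded above, then $\tilde\nu_i=0$ by Lemma \ref{atoms}(a), and so $\tau_i=0$ by \eqref{total}. Thus $\tau\cdot\tilde\lambda^k\le C$, and \eqref{goal} holds.

The origin is never an atom of $\tilde\nu$. Its mass would lie in $\mu\cH$ and be at most $\sigma$, hence equal to $\sigma$, which contradicts \eqref{half}. If $\gamma=0$ the same reasoning applies at every point. So the proposition is now proved for $\gamma=0$.

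\medskip
\noindent\emph{Step three: $\gamma\ne0$ and $\tilde\nu$ has an atom.}
By Lemma \ref{atoms} and \eqref{total}, $\tilde\nu$ is a finite sum $\sum_{l=1}^L\tau^l\delta_{z_l}$ with $z_l\ne0$ and $\tau^l\in\cH$. Near each $z_l$, $\tilde f^k$ is a $0$-sequence with levels $\tilde\lambda^k$. The case $\gamma=0$ and Remark \ref{unique} give $\tau^1=\dots=\tau^L$. Then \eqref{total} reads $L\tau^1=\mu\tau$, so $\tau^1=\tau$ by Lemma \ref{alg}(c). The case $\gamma=0$ at $z_1$ now says that $(\tau'-\tau)\cdot\tilde\lambda^k\to+\infty$, and \eqref{goal} holds. $\Box$

\begin{rem}
Step three is the case of non-simple blowup. It also gives $1+\gamma=L$, the integrality found in \cite{KL,BT} for one equation and in \cite[Proposition 2.1]{GZ} for systems.
\end{rem}

\section{Proof of the a priori estimate and the degree formula}

\noindent{\bf Proof of Theorem \ref{apriori}:}
Let $u^k$ solve \eqref{main} with parameters $(A^k,\rho^k)\to(A,\rho)\in K$. It suffices to show that a subsequence is bounded in $W^{2,q}(M)$ for some $q>1$, since this space embeds in $L^\infty\cap H^1$. Put
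$$f_i^k=\frac{\rho_i^k}{2\pi}\,\frac{h_ie^{u_i^k}}{\int_Mh_ie^{u_i^k}dV_g},$$
so that
\begin{equation}\label{green}
u^k(x)=2\pi\int_MG(x,y)A^kf^k(y)\,dV_g(y).
\end{equation}
We may assume that $f^kdV_g\rightharpoonup\nu$, where $2\pi\nu(M)=\rho$, and that $J=\{i:\rho_i^k>0\}$ does not depend on $k$. The components $f_i^k$ with $i\notin J$ vanish identically. We omit them and apply section two to the principal submatrices indexed by $J$, as Remark \ref{sub} allows. For $i\in J$ write $f_i^k=h_ie^{u_i^k-\lambda_i^k}$ with $\lambda_i^k\in\R$.

For $p\in M$ let $\gamma_p=\gamma_l$ if $p=p_l$, and $\gamma_p=0$ otherwise. Take a small isothermal chart centered at $p$, with $dV_g=e^\varphi dx$. In this chart $2\pi G(x,y)+\log|x-y|$ is smooth, and $|x|^{-2\gamma_p}h_i$ is positive and $C^1$. By \eqref{green}, $e^\varphi f^k$ is a $\gamma_p$-sequence with levels $\lambda^k$. These levels are the same for all $p$.

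Suppose $\nu$ has an atom. By Lemma \ref{atoms}(c) all $\lambda_i^k\to+\infty$. Parts (a) and (b) of that lemma then give
$$\nu=\sum_{p\in Z}(1+\gamma_p)\tau_p\delta_p,\qquad\tau_p\in\cH,$$
with $Z$ finite and nonempty. By Proposition \ref{key} and Remark \ref{unique}, all the $\tau_p$ equal one vector $\tau$. Thus $\rho=2\pi\beta\tau$, where $\beta=\sum_{p\in Z}(1+\gamma_p)$ is one of the numbers \eqref{nm}, and
$$\rho\cdot A\rho=16\pi^2\beta^2|\tau|_1=8\pi\beta|\rho|_1.$$
This contradicts $\rho\in\cO_m(A)$.

So $\nu$ has no atom. By Lemma \ref{atoms}(a), \eqref{lower} and the compactness of $M$, the sequence $f^k$ is bounded in $L^q(M)$ for some $q>1$. By \eqref{green}, all $n$ components of $u^k$ are bounded in $W^{2,q}(M)$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{degree}:}
Let $\Lambda=\rho\cdot A\rho/|\rho|_1$, so that $8\pi n_m<\Lambda<8\pi n_{m+1}$. For $0\le t\le\epsilon$, with $\epsilon>0$ small, put
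$$A_t=(A^{-1}-t\,\mathrm{Id})^{-1}=A+tA^2+t^2A^3+\cdots.$$
The first expression shows that $A_t$ satisfies $(H2')$. The second shows that $A_t\ge A$ entrywise, that $A_t$ satisfies $(H1)$, and that its diagonal is positive for $t>0$. For $v\ge0$ with $v\cdot A_tv>0$ we have
$$\rho(t,v):=\frac{\Lambda|v|_1}{v\cdot A_tv}\,v\in\cO_m(A_t).$$
Start from $\rho(0,\rho)=\rho$. First move $t$ from $0$ to $\epsilon$, and then move $v$ along the segment from $\rho$ to $e_1=(1,0,\dots,0)$. Along this path $v\cdot A_tv>0$, and by Theorem \ref{apriori} the solutions with parameters $(A_t,\rho(t,v))$ are uniformly bounded. So the degree does not change.

At the end of the path,
$$T(u)=\big(T_0(u_1),\,c_2T_0(u_1),\dots,c_nT_0(u_1)\big),$$
where $c_j=(A_\epsilon)_{j1}/(A_\epsilon)_{11}$ and
$$T_0(u_1)=\Lambda(-\Delta_g)^{-1}\Big(\frac{h_1e^{u_1}}{\int_Mh_1e^{u_1}dV_g}-1\Big).$$
Now decrease $c_2,\dots,c_n$ to $0$. The fixed points are the vectors $(u_1,c_2u_1,\dots,c_nu_1)$ with $u_1=T_0(u_1)$, so they remain bounded. By homotopy invariance and the reduction property of the degree, $d_\rho$ equals the degree of $\mathrm{Id}-T_0$ on a large ball of $\mathring H^1(M)$. By Theorem A this is $\sum_{j=0}^mb_j$. $\Box$

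\begin{thebibliography}{99}

\bibitem{AFHZ} M. Ahmedou, J. Fey, Z. Hu and L. Zhang, \emph{Liouville systems I: Blow-up analysis and orthogonal decomposition}, arXiv:2611.07857.

\bibitem{BT} D. Bartolucci and G. Tarantello, \emph{Asymptotic blow-up analysis for singular Liouville type equations with applications}, J. Differential Equations 262 (2017), 3887--3931.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CL1} C.-C. Chen and C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{CL2} C.-C. Chen and C.-S. Lin, \emph{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. 68 (2015), 887--947.

\bibitem{CLZ} Z. Cheng, H. Li and L. Zhang, \emph{Radial symmetry and nondegeneracy for singular Liouville systems with small singular exponents}, arXiv:2611.03456.

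\bibitem{GZ} Y. Gu and L. Zhang, \emph{Degree counting theorems for singular Liouville systems}, arXiv:1811.00190.

\bibitem{GZ2} Y. Gu and L. Zhang, \emph{Structure of bubbling solutions of Liouville systems with negative singular sources}, arXiv:2112.10031.

\bibitem{HZ} H.-Y. Huang and L. Zhang, \emph{On Liouville systems at critical parameters, Part 2: Multiple bubbles}, arXiv:2101.08115.

\bibitem{J} G. A. Johnson, \emph{A generalization of $N$-matrices}, Linear Algebra Appl. 48 (1982), 201--217.

\bibitem{KL} T.-J. Kuo and C.-S. Lin, \emph{Estimates of the mean field equations with integer singular sources: non-simple blowup}, J. Differential Geom. 103 (2016), 377--424.

\bibitem{LWZ} C.-S. Lin, J. Wei and L. Zhang, \emph{Classification of blowup limits for $SU(3)$ singular Toda systems}, Anal. PDE 8 (2015), 807--837.

\bibitem{LZ} C.-S. Lin and L. Zhang, \emph{A topological degree counting for some Liouville systems of mean field type}, Comm. Pure Appl. Math. 64 (2011), 556--590; arXiv:1009.0259.

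\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{OS} H. Ohtsuka and T. Suzuki, \emph{Blowup analysis for $SU(3)$ Toda system}, RIMS K\^oky\^uroku 1405 (2004).

\bibitem{SS} T. Senba and T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations 6 (2001), 21--50.

\end{thebibliography}

\end{document}
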